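\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\begin{frontmatter}
\title{Riemann--Hilbert method and a global variational characterization of the $N$-soliton solutions of the mixed Chen--Lee--Liu equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $N$-soliton solutions of the mixed Chen--Lee--Liu derivative nonlinear Schr\"odinger (CLL-NLS) equation by their conserved integrals $I_0,I_1,\dots$. The reflectionless Riemann--Hilbert problem, with eigenvalues of any multiplicity and with embedded eigenvalues, is solved by a ratio of Hankel determinants of orders $N-1$ and $N$. We prove that every solution given by this formula minimizes $I_{2N}$ over all functions in $H^N(\R)$ with the same $I_0,\dots,I_{2N-1}$, and that the formula gives all the minimizers. There is no restriction on the mass, although the integrals are not coercive from mass $4\pi$ on. Conversely, every nonzero critical point of a nontrivial combination of the integrals is given by the formula, so every constrained critical point is a global minimizer. The proof uses a Hermitian form whose number of negative squares is $\lceil I_0/4\pi\rceil$.
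\end{abstract}
\end{frontmatter}

\section{Introduction}

The multi-solitons of an integrable equation can be approached in two ways. One can compute them, by inverse scattering, Darboux transformations or the Riemann--Hilbert (RH) method \cite{NMPZ}. One can also try to single them out among all functions by an extremal property of the conserved integrals. For the KdV equation, Maddocks and Sachs \cite{MS} showed that $N$-solitons are local constrained minimizers. Global minimality was proved by Albert and Nguyen \cite{AN} for $N=2$ and by Laurens \cite{La} for all $N$.

Much less is known for the derivative nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{dnls}
iu_t+u_{xx}+i(|u|^2u)_x=0,
\end{equation}
which was integrated by Kaup and Newell \cite{KN}. Mass, momentum and energy control the $H^1$ norm when the mass is below $4\pi$ \cite{Wu}. At mass $4\pi$ this fails: algebraic solitons exist at every scale, and all their higher integrals vanish. Single solitons were studied variationally by Colin and Ohta \cite{CO} and, in the algebraic case, by Kwon and Wu \cite{KW}; see also \cite{SWY}. Le Coz and Wu \cite{LW} proved stability of sums of well separated solitons under conditions on the speeds. Bahouri and Perelman \cite{BP} recently showed that an $H^1$ potential with trivial transmission coefficient and mass $4\pi N$ is a critical point of a combination of the first $2N+1$ integrals. We know of no global minimality theorem in the literature for $N\ge2$.

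This paper concerns the mixed Chen--Lee--Liu (CLL-NLS) equation
\begin{equation}\label{cll}
ir_t+r_{xx}+|r|^2r-i|r|^2r_x=0 .
\end{equation}
It is a Galilean transform of the equation of \cite{CLL}, and is equivalent to \eqref{dnls} after a reflection and a gauge transformation. Darboux solutions of \eqref{cll} were found in \cite{ZGCH}. Fang, Hu and Zhang \cite{FHZ} used an RH problem with simple non-embedded eigenvalues to write $N$-solitons as a ratio of determinants of orders $2N+1$ and $2N$. For related equations there are smaller determinants \cite{QL}, higher-order poles \cite{KT}, and rational solutions \cite{GLL,ZHFP}. In \cite{ZHFP}, which treats the massive Thirring model, the mass $4\pi N$ of the rational solutions is obtained under a hypothesis on the roots of a polynomial.

These works construct solutions. We prove that the solutions so constructed are exactly the extremals of a family of sharp inequalities. Let $I_0=\int|r|^2dx,\ I_1,\ I_2,\dots$ be the integrals \eqref{Ik} below. Let $\z_1,\dots,\z_N$ be any nonzero numbers with $0<\arg\z_j\le\pi$, repetitions allowed. If $r\in H^N(\R)$ satisfies
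\begin{equation}\label{trace}
I_0=4\sum_{j=1}^N\arg\z_j,\qquad I_k=\frac4k\sum_{j=1}^N\im\z_j^k
\end{equation}
for $1\le k\le 2N-1$, then
\begin{equation}\label{main}
I_{2N}\ge\frac2N\sum_{j=1}^N\im\z_j^{2N},
\end{equation}
and equality holds only for $N$-solitons (Theorem \ref{T2}). No assumption is made on the size, decay or scattering data of $r$. We also show that the variational problem has no other critical points (Theorem \ref{T3} and Corollary \ref{C}).

The determinant formula needed for this (Theorem \ref{T1}) comes from the standard dressing argument and is a variant of the known double-Wronskian formulas. The main new tool is the index bound of Section \ref{s:form}, which takes the place of coercivity. The use of a form with finitely many negative squares follows the indefinite moment problem of Krein and Langer \cite{KL}, and the test points in Proposition \ref{key} are those of Clark \cite{Cl}.

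Section 2 sets up the spectral problem and the RH problem. Section 3 reconstructs the potential, derives its time evolution and proves the index bound. Section 4 contains the $N$-soliton formula and the variational theorems, and Section 5 concludes.

\section{The Riemann--Hilbert problem}

Put $D=-i\partial_x$ and $\langle f,g\rangle=\int_\R f\bar g\,dx$. For a function or formal series in $\z$ put $F^*(\z)=\overline{F(\bar\z)}$, so that $D(F^*)=-(DF)^*$. The substitution
\begin{equation}\label{gal}
r(x,t)=e^{-i(x+t)}w(x+2t,t)
\end{equation}
turns \eqref{cll} into
\begin{equation}\label{weq}
iw_t=D^2w-|w|^2Dw .
\end{equation}
At a fixed time we identify the profile $r$ with $w=e^{ix}r$, which lies in the same Sobolev spaces.

\subsection{Jost solution and conserved integrals}

The spatial part of the Lax pair of \eqref{cll} is \cite{ZGCH,FHZ}
\[
\Phi_x=\Big(i\big(\lambda^2-\tfrac12\big)\sigma+\lambda P+\tfrac i4P^2\sigma\Big)\Phi,\qquad
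\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad P=\begin{pmatrix}0&r\\-\bar r&0\end{pmatrix}.
\]
Set $\z=2\lambda^2$ and
$(f,\chi)=(-2i\lambda e^{ix}\Phi_1,\Phi_2)\exp\big(i(\lambda^2-\frac12)x+\frac i4\int_{-\infty}^x|r|^2\big)$. Then
\begin{equation}\label{sp}
Df=\z h,\qquad D\chi=-\tfrac12\bar wh,\qquad\text{where } h=f-w\chi .
\end{equation}
We only use the Jost solution as a formal series $(f,h,\chi)=\sum_{k\ge0}(f_k,h_k,\chi_k)\z^{-k}$, with $(f_0,h_0,\chi_0)=(w,0,1)$ and
\begin{equation}\label{rec}
h_{k+1}=Df_k,\qquad \chi_{k+1}=-\frac i2\int_{-\infty}^x\bar wh_{k+1}\,dy,\qquad f_{k+1}=h_{k+1}+w\chi_{k+1}.
\end{equation}
For $w\in H^n$ and $k\le n$, the functions $f_k,h_k\in H^{n-k}$ and $\chi_k\in L^\infty$ depend continuously on $w$. For a polynomial $p=\sum p_k\z^k$ we write $f[p]=\sum p_kf_k$. This is the constant term of $pf$.

Let $w\in H^\infty$. The series $g=f/\chi=\sum g_k\z^{-k}$ solves the Riccati equation $Dg=(\z+\frac12\bar wg)(g-w)$. It defines the usual conserved integrals:
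\begin{equation}\label{Ik}
g_0=w,\qquad g_{k+1}=Dg_k-\tfrac12\bar w\sum_{j=0}^{k-1}g_jg_{k-j},\qquad I_k=\int_\R\bar wg_k\,dx .
\end{equation}
Thus $I_0=M:=\int|w|^2$ is the mass, $I_1=\int\bar wDw$ and $I_2=\int(|Dw|^2-\frac12|w|^2\bar wDw)$. The density of $I_k$ is $\bar wD^kw$ plus monomials with at most $k-1$ derivatives in total. After integration by parts, $I_0,\dots,I_{2n}$ are therefore continuous polynomial functionals on $H^n$.

Since $D\log\chi=-\frac12\bar w(g-w)$, the scattering coefficient $a=\chi|_{x=+\infty}$ is
\begin{equation}\label{a}
a(\z)=\sum_{k\ge0}a_k\z^{-k}=\exp\Big(-\frac i2\sum_{k\ge1}I_k\z^{-k}\Big).
\end{equation}
From \eqref{sp} we get $D(\chi\chi^*)=\frac12(fh^*-hf^*)=-D(ff^*)/2\z$, and so
\begin{equation}\label{unit}
\chi\chi^*+\frac{ff^*}{2\z}=1 .
\end{equation}
Hence $aa^*=1$ and the $I_k$ are real.

Define gradients by $\delta I_k=2\re\langle\nabla I_k,\delta w\rangle$. Linearizing \eqref{sp} gives
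\[
D\Big(\chi^*\delta\chi+\frac{f^*\delta f}{2\z}\Big)=-\tfrac12\big(h^*\chi\,\delta w+h\chi^*\,\delta\bar w\big).
\]
The bracket changes by $a^*\delta a=\delta\log a$ from $x=-\infty$ to $x=+\infty$. Therefore
\begin{equation}\label{grad}
\sum_{k\ge0}\z^{-k}\,\nabla I_k=w+h\chi^* .
\end{equation}

\subsection{The reflectionless problem}

Call $B=\prod_{j=1}^N(\z-\z_j)$ \emph{admissible} if all $\z_j\neq0$ and $0<\arg\z_j\le\pi$. The $\z_j$ are the \emph{eigenvalues}, and the negative ones are \emph{embedded}. Put $R=BB^*$. We write $F_1\equiv F_2$ if $(F_1-F_2)/R$ is holomorphic at the zeros of $R$. For a real polynomial $\beta$ let
\[
E(\z;x,t)=\sqrt{-\z/2}\,\exp\big(-i(\z x-\z^2t+\beta(\z))\big),\qquad\z\notin[0,\infty),
\]
with the principal square root. Then $EE^*=-\z/2$, $DE=-\z E$ and $E_t=i\z^2E$.

Without reflection the RH problem consists of pole conditions only. We clear denominators and normalize at $\z=0$. The problem is then to find polynomials $Y,G$ such that
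\begin{equation}\label{RH}
Y\equiv EG,\qquad\deg Y\le N,\qquad\deg G\le N-1,\qquad Y(0)=(-1)^N|B(0)| .
\end{equation}

\begin{lemma}\label{L:RH}
For every $(x,t)\in\R^2$, problem \eqref{RH} has a unique solution. It is smooth in $(x,t)$ and satisfies $YY^*+\frac\z2GG^*=R$. The corresponding problem with $Y(0)=0$ has only the zero solution.
\end{lemma}

\begin{proof}
There are $2N$ linear equations for $2N$ unknowns. The first three conditions give $YY^*+\frac\z2GG^*\equiv0$, and the left side has degree at most $2N$. It thus equals $|Y(0)|^2R/R(0)$. If $Y(0)=0$, then $|Y|^2+\frac\z2|G|^2=0$ for $\z>0$, so $Y=G=0$. All the assertions follow.
\end{proof}

Let $w(x,t)$ be the coefficient of $\z^{N-1}$ in $G$. We call $w$, the corresponding $r$, and their profiles at any fixed time, \emph{$N$-solitons with polynomial $B$}.

\section{Inverse scattering transform}

\subsection{Reconstruction of the potential and time evolution}

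A \emph{polynomial solution of degree $N$} is a pair $G=\sum_{k=0}^{N-1}G_k\z^{N-1-k}$, $X=\sum_{k=0}^NX_k\z^{N-k}$ with $X_0=1$ and
\begin{equation}\label{poly}
DG=\z G-wX,\qquad DX=-\tfrac12\bar w(\z G-wX),\qquad w:=G_0 .
\end{equation}
This is an autonomous polynomial system for $2N$ coefficients, and $(f,\chi)=(\z G,X)$ solves \eqref{sp}. Setting the coefficients outside the stated ranges to zero, we have
\begin{equation}\label{Gk}
G_{k+1}=DG_k+wX_{k+1}\qquad(k\ge0).
\end{equation}

As in \eqref{unit}, the polynomial $XX^*+\frac\z2GG^*$ does not depend on $x$. We call it the \emph{invariant}. It bounds $X$ and $G$ on $1\le\z\le2$, and hence bounds their coefficients. So all solutions of \eqref{poly} are global, real analytic, and bounded with all their derivatives.

For fixed $\z$ and $w$ the system is linear, so a common zero of $G$ and $X$ at one $x$ is a common zero at every $x$. Dividing it out does not change $w$. We call $(G,X)$ \emph{reduced} if there is no common zero.

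\begin{lemma}\label{L:dress}
Let $(Y,G)$ solve \eqref{RH}, let $y$ be the coefficient of $\z^N$ in $Y$, and put $X=yY^*$. Then $(G,X)$ is a reduced polynomial solution with invariant $R$, and $w$ solves \eqref{weq}.
\end{lemma}

\begin{proof}
Lemma \ref{L:RH} gives $|y|=1$, so $X$ is monic and the invariant is $R$. The polynomial pairs $(\tilde Y,\tilde G)$ with $\tilde Y\equiv E\tilde G$ include $(Y,G)$ and $(-\frac\z2G^*,Y^*)$. The determinant of any two such pairs is divisible by $R$. By Cramer's rule every such pair is
\begin{equation}\label{basis}
(\tilde Y,\tilde G)=\alpha\,(Y,G)+\gamma\,(-\tfrac\z2G^*,Y^*),\qquad
\alpha=\frac{\tilde YY^*+\frac\z2\tilde GG^*}R,\quad\gamma=\frac{Y\tilde G-G\tilde Y}R,
\end{equation}
with polynomials $\alpha,\gamma$. Taking $\tilde G=1$ and $\tilde Y\equiv E$ shows that $G$ and $X$ are coprime.

Differentiation of \eqref{RH} in $x$ shows that $(DY,DG-\z G)$ is such a pair. Here $\alpha,\gamma$ are constants. Since $DY(0)=0$ we have $\alpha=0$, and the leading coefficients give $\gamma=-wy$. Thus $DG=\z G-wX$ and $DY=\frac\z2wyG^*$. The latter gives $Dy=\frac12|w|^2y$, and the equation for $X$ follows.

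Differentiation in $t$ gives the pair $(Y_t,G_t+i\z^2G)$. Now $\alpha,\gamma$ have degree at most one, $\alpha(0)=0$, and \eqref{basis} gives $\alpha=\frac i2|w|^2\z$. Hence
\[
G_t+i\z^2G=\tfrac i2|w|^2\z G+(\gamma_1\z+\gamma_0)X .
\]
The powers $\z^{N+1}$ and $\z^N$ give $\gamma_1=iw$ and $\gamma_0=iDw-\frac i2|w|^2w$. The power $\z^{N-1}$ gives
\[
w_t+iG_2=\tfrac i2|w|^2G_1+iwX_2+\gamma_0X_1 .
\]
By \eqref{Gk} and $DX_1=-\frac12\bar wDw$, we have $G_1=Dw+wX_1$ and $G_2=D^2w+X_1Dw-\frac12|w|^2Dw+wX_2$. Substitution yields \eqref{weq}.
\end{proof}

\subsection{Potentials of finite mass}

For admissible $B$, let $m$ be the number of embedded eigenvalues, counted with multiplicity. Let $B_0$ be the monic factor of $B$ carrying the nonreal eigenvalues, and put $M_0=4\sum_{\im\z_j>0}\arg\z_j$.

\begin{lemma}\label{L:decay}
Let $(G,X)$ be a reduced polynomial solution of degree $N\ge1$. Then $w\in L^2$ if and only if the invariant is $BB^*$ with $B$ admissible. In that case $w\in H^\infty$, $w$ is an $N$-soliton with polynomial $B$, and
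\begin{equation}\label{jost}
f=\frac{\z G}{B^*},\qquad\chi=\frac X{B^*},\qquad a=\frac B{B^*}=\frac{B_0}{B_0^*}.
\end{equation}
Moreover $M=M_0+4\pi m'$ for an integer $m'$ with $|m'|\le m$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that the invariant is $R=BB^*$ with $B$ admissible. Then $X(0)\neq0$. If $X(\xi)=0$ with $\xi<0$, then $\frac\xi2|G(\xi)|^2=R(\xi)\ge0$, so $\xi$ is a common zero. Hence the zeros of $X$ avoid $(-\infty,0]$, and the sum $\vartheta(x)$ of their principal arguments is continuous. From $DX(0)=\frac12|w|^2X(0)$ we get $\vartheta'=\frac12|w|^2$. Since $|\vartheta|<\pi N$, we have $w\in L^2$.

\emph{Step 2.} Suppose that $w\in L^2$, and let $R$ be the invariant. By \eqref{Gk} and $G_N=0$, $w$ solves a monic linear equation of order $N$ whose coefficients are bounded with all derivatives. Thus $\|w\|_{H^l(J)}\le C_l\|w\|_{L^2(J)}$ uniformly over unit intervals $J$. So $w$ and all $G_k$ lie in $H^\infty$, and $DX_k\in L^1$. As $x\to\pm\infty$ we have $G\to0$ and $X\to X_\pm$, with $R=X_\pm X_\pm^*$.

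A positive zero of $R$ would be a common zero of $G$ and $X$. If $R(0)=0$, then $X(0)=0$ and $DG(0)=0$, so $G(0)=0$ as well. Both cases are excluded. Hence $R=BB^*$ for a unique admissible $B$.

Suppose that $X_-(\z_0)=0$ with $\im\z_0>0$. At $\z=\z_0$ we have $G(x)=-i\int_{-\infty}^xe^{i\z_0(x-x')}wX\,dx'$. On $J=(-\infty,x_0)$, Young's inequality and the equation for $X$ give
\[
\|G\|_{L^2(J)}\le\frac{\|w\|_{L^2(J)}\|X\|_{L^\infty(J)}}{\im\z_0},\qquad
\|X\|_{L^\infty(J)}\le\frac12\Big(1+\frac{|\z_0|}{\im\z_0}\Big)\|w\|_{L^2(J)}^2\|X\|_{L^\infty(J)} .
\]
For very negative $x_0$ this makes $\z_0$ a common zero, a contradiction. Thus $X_-=B^*$, and in the same way $X_+=B$. The expansion of $(\z G,X)/B^*$ at $\z=\infty$ therefore obeys \eqref{rec}, which proves \eqref{jost}.

We have $M=2\vartheta(+\infty)-2\vartheta(-\infty)$. Each nonreal eigenvalue contributes $\pm\arg\z_j$ to $\vartheta(\pm\infty)$. Each embedded one contributes $\pi$ or $-\pi$ at either end. This gives the assertion on $M$.

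\emph{Step 3.} It remains to find $\beta$. At $x=0$ choose polynomials with $\alpha G+\gamma X=1$, and put $T=\alpha X^*-\frac\z2\gamma G^*$. Since $XX^*+\frac\z2GG^*\equiv0$, we have
\[
TG\equiv X^*,\qquad TX\equiv-\tfrac\z2G^* .
\]
These relations and their conjugates show that $TT^*+\frac\z2$ annihilates both $G$ and $X$ modulo $R$. So $TT^*\equiv-\z/2$.

Choose $|y|=1$ so that $Y=yX^*$ has $Y(0)=(-1)^N|B(0)|$. The function $U=yT/\sqrt{-\z/2}$ satisfies $UU^*\equiv1$. We can therefore choose branches of $b=i\log U$ near the zeros of $R$ with $b^*\equiv b$. The Hermite interpolant $\beta\equiv b$ of degree less than $2N$ is real, and $E(\cdot\,;0,0)\equiv yT$. So $(Y,G)$ solves \eqref{RH} at $x=t=0$. Lemma \ref{L:dress} and uniqueness for \eqref{poly} finish the proof.
\end{proof}

\begin{lemma}\label{L:dep}
(a) If $0\ne w\in H^n$ and $f[q]=0$ for a nonzero polynomial $q$ of degree at most $n$, then $w$ is a soliton whose polynomial $B$ satisfies $B^*\mid q$.

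(b) For a soliton with polynomial $B$, we have $f[q]=0$ if and only if $B^*\mid q$.
\end{lemma}

\begin{proof}
(a) Take $q$ monic and put
\[
X=\sum_kq_k\sum_{j=0}^k\chi_j\z^{k-j},\qquad\z G=\sum_kq_k\sum_{j=0}^kf_j\z^{k-j}.
\]
Then $G$ is a polynomial because $f[q]=0$. By \eqref{rec}, $(G,X)$ solves \eqref{poly} and $X\to q$ as $x\to-\infty$. Divide out the common zeros and apply Lemma \ref{L:decay}.

(b) If $B^*\mid q$, then $qf$ has no constant term by \eqref{jost}. If $f[q]=0$, then \eqref{rec} shows that $qf$ and $q\chi$ contain no negative powers. So $B^*$ divides $q\z G$ and $qX$. Since $\z G$ and $X$ are coprime, $B^*\mid q$.
\end{proof}

\subsection{The mass as an index}\label{s:form}

Fix $w\in H^1$. Let $\mathcal H$ be the space of pairs $u=(h,\chi)$ with $h\in L^2$, $\chi$ absolutely continuous and $D\chi=-\frac12\bar wh$. To $u$ we attach $f=h+w\chi$. Note that $f$ and $\chi(-\infty)$ determine $u$. Define the Hermitian form
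\[
\cQ(u,\tilde u)=\tfrac12\big(\langle h,\tilde f\rangle+\langle f,\tilde h\rangle\big),\qquad\cQ(u)=\cQ(u,u).
\]
Integrating $D(\chi\bar{\tilde\chi})=\frac12(f\bar{\tilde h}-h\bar{\tilde f})$ gives
\begin{equation}\label{green}
\cQ(u,\tilde u)=\langle h,\tilde f\rangle-i\big[\chi\bar{\tilde\chi}\big]_{-\infty}^{+\infty}
=\langle f,\tilde h\rangle+i\big[\chi\bar{\tilde\chi}\big]_{-\infty}^{+\infty}.
\end{equation}
We shall use the mass variable $s(x)=\frac12\int_{-\infty}^x|w|^2$.

\begin{lemma}[index bound]\label{L:index}
Let $w\neq0$, and let $W,V\subset\mathcal H$ be $\cQ$-orthogonal subspaces. Suppose that $\cQ$ is negative definite on $W$, that $\cQ\le0$ on $V$, and that $\chi(-\infty)=0$ for every element of $V$. Then
\[
\dim W+\dim V\le\lceil M/4\pi\rceil .
\]
\end{lemma}

\begin{proof}
The map $s$ sends the components of the open set $\{w\ne0\}$ diffeomorphically onto disjoint subintervals of $(0,M/2)$ of full total length. So each $h\in L^2$ is uniquely $h=h^0-w\,\varphi(s)$, where $h^0$ is supported in $\{w=0\}$ and $\varphi\in L^2(0,M/2)$. Then $\chi=\eta(s)$ with $\eta\in H^1(0,M/2)$ and $-i\eta'=\varphi$. Writing $\eta=e^{is/2}\omega$, we obtain
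\begin{equation}\label{wirt}
\cQ(u)=\|h^0\|^2+2\int_0^{M/2}\big(|\varphi|^2-\re\varphi\bar\eta\big)ds
=\|h^0\|^2+2\int_0^{M/2}\Big(|\omega'|^2-\frac14|\omega|^2\Big)ds .
\end{equation}

The last integral is diagonal in the basis $\cos(2\pi ks/M)$, $k\ge0$, with eigenvalues $(2\pi k/M)^2-\frac14$. Exactly $\nu=\lceil M/4\pi\rceil$ of them are negative. Let $\mathcal H_+$ consist of those $u$ for which $\omega$ is orthogonal to these $\nu$ cosines. It has codimension $\nu$, and $\cQ\ge0$ on it. If $u\in\mathcal H_+$ and $\cQ(u)=0$, then $h^0=0$ and $\omega$ is a multiple of $\cos(s/2)$. If in addition $\chi(-\infty)=\omega(0)=0$, then $u=0$.

The hypotheses give $W\cap V=\{0\}$. If $\dim W+\dim V>\nu$, there is a nonzero $u=u'+v\in\mathcal H_+$ with $u'\in W$ and $v\in V$. Then $0\le\cQ(u)=\cQ(u')+\cQ(v)\le0$. So $u'=0$, $\cQ(u)=0$ and $\chi(-\infty)=0$. This forces $u=0$, a contradiction.
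\end{proof}

For $w\in H^n$, the space $\mathcal H$ contains $u_k=(h_k,\chi_k)$ for $0\le k\le n$. It also contains $e=(-we^{is},e^{is})$, for which $f=0$. We put $u[p]=\sum p_ku_k$. The Gram matrix of these vectors depends on the conserved integrals alone.

\begin{lemma}\label{L:gram}
Let $w\in H^n$, and define $a_0,\dots,a_{2n}$ by the exponential in \eqref{a}. For $0\le j,k\le n$,
\begin{gather}
\cQ(u_j,u_k)=-i\Big(a_j\bar a_k-\delta_{j0}\delta_{k0}+2\sum_{l=0}^{j-1}a_l\bar a_{j+k-l}\Big),\label{gram}\\
\cQ(e,u_k)=i\big(e^{iM/2}\bar a_k-\delta_{k0}\big),\qquad\cQ(e)=0 .\label{grame}
\end{gather}
In particular, $\cQ(u_j,u_k)$ is a universal polynomial in $I_1,\dots,I_{j+k}$, and $\cQ(u_n)-I_{2n}$ is one in $I_1,\dots,I_{2n-1}$.
\end{lemma}

\begin{proof}
By continuity we may take $w\in H^\infty$. Formula \eqref{grame} and the case $j=0$ of \eqref{gram} follow from \eqref{green}. Next, $\langle h_{j+1},f_k\rangle=\langle Df_j,f_k\rangle=\langle f_j,h_{k+1}\rangle$. So \eqref{green} gives
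\[
\cQ(u_{j+1},u_k)=\cQ(u_j,u_{k+1})-ia_j\bar a_{k+1}-ia_{j+1}\bar a_k,
\]
and \eqref{gram} follows by induction on $j$. Finally, $I_{2n}$ enters $\cQ(u_n)$ only through $-2i\bar a_{2n}=I_{2n}+\cdots$.
\end{proof}

Thus the matrix \eqref{gram}, which is built from $I_1,\dots,I_{2n}$, has at most $\lceil M/4\pi\rceil$ negative eigenvalues. The next proof shows that a soliton without embedded eigenvalues uses up all the negative directions. Each further $4\pi$ of mass makes room for just one more.

\begin{proposition}\label{key}
Let $B_0$ be monic of degree $d\ge0$ with zeros in the open upper half-plane. Let $w^0$ be a soliton with polynomial $B_0$ (with $w^0=0$ if $d=0$), so that its mass is $M_0$. Let $m\ge0$ and $N=d+m\ge1$. Suppose that $0\ne w\in H^N$ satisfies
\[
M-M_0\in4\pi\Z,\qquad I_k(w)=I_k(w^0)\quad(1\le k<2N),\qquad I_{2N}(w)\le I_{2N}(w^0).
\]
Then the functions $f[\z^jB_0^*]$, $0\le j\le m$, formed with $w$, span a space of dimension at most $(M-M_0)/4\pi$.
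\end{proposition}

\begin{proof}
For either potential define
\[
v_0=u[B_0^*]-B_0^*(0)\,e,\qquad v_j=u[\z^jB_0^*]\quad(1\le j\le m).
\]
Each $v_j$ has $\chi(-\infty)=0$, and its $f$-component is $f[\z^jB_0^*]$. For $w^0$ all $v_j$ vanish, by Lemma \ref{L:dep}(b).

We first construct a negative subspace for $w^0$; it is $\{0\}$ if $d=0$. For real $\xi$, let $u(\xi)\in\mathcal H$ be the rational Jost solution \eqref{jost} of $w^0$ evaluated at $\z=\xi$. The polynomial $B_0^*\cdot(h,\chi)$ has coefficients in the span of $u_0,\dots,u_d$. Since $v_0=0$, it follows that $u(\xi)\in\operatorname{span}(e,u_0,\dots,u_{d-1})$.

By \eqref{sp} we have $\xi\langle h(\xi),f(\xi')\rangle=\xi'\langle f(\xi),h(\xi')\rangle$. With \eqref{green} this gives
\[
\cQ(u(\xi),u(\xi'))=-i\,\frac{\xi+\xi'}{\xi-\xi'}\Big(a(\xi)\overline{a(\xi')}-1\Big),\qquad\xi\ne\xi'.
\]
On the real axis $a=B_0/B_0^*=e^{i\psi}$, where
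\[
\psi'(\xi)=\sum_j\frac{2\im\z_j}{|\xi-\z_j|^2}>0,\qquad\psi(-\infty)=0,\qquad\psi(0)=\frac{M_0}2 .
\]
Letting $\xi'\to\xi$ gives $\cQ(u(\xi))=2\xi\psi'(\xi)$. For small $\varepsilon>0$ there are points $\xi_k<0$ with $\psi(\xi_k)=\varepsilon+2\pi k$, for $0\le k<\lceil M_0/4\pi\rceil$. The vectors $u(\xi_k)$ are mutually $\cQ$-orthogonal and $\cQ(u(\xi_k))<0$.

We now pass to $w$. By Lemma \ref{L:gram}, the Gram matrices of $(e,u_0,\dots,u_N)$ for $w$ and for $w^0$ agree in every entry except $\cQ(u_N)$. That entry changes by $\Delta=I_{2N}(w)-I_{2N}(w^0)\le0$.

Write the $u(\xi_k)$ as combinations of $e,u_0,\dots,u_{d-1}$, and form the same combinations for $w$. They do not involve $u_N$. So they span a negative definite subspace $W$ of dimension $\lceil M_0/4\pi\rceil$. Let $V$ be the span of the $v_j$ formed with $w$. These vectors vanish for $w^0$, and only $v_m$ involves $u_N$, with coefficient $1$. Hence
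\[
\cQ(W,V)=0,\qquad\cQ\Big(\sum_jb_jv_j\Big)=\Delta\,|b_m|^2\le0 .
\]
Lemma \ref{L:index} gives $\dim V\le\lceil M/4\pi\rceil-\lceil M_0/4\pi\rceil=(M-M_0)/4\pi$.
\end{proof}

\section{The soliton solutions}

\subsection{The determinant formula}

\begin{theorem}\label{T1}
Let $B=\prod_{j=1}^N(\z-\z_j)$ be admissible, let $R=BB^*$, and let $\beta$ be a real polynomial. Put
\[
\Theta(\z)=(\z-1)x-(\z-1)^2t+\beta(\z),\qquad
\mu_k=\sum_{R(z)=0}\Res_{\z=z}\frac{\z^k\sqrt{-\z/2}\;e^{-i\Theta(\z)}}{R(\z)} .
\]
The corresponding $N$-soliton solution of \eqref{cll} is
\begin{equation}\label{det}
r(x,t)=\frac1{|\z_1\cdots\z_N|}\;\frac{\det(\mu_{j+k})_{j,k=0}^{N-2}}{\det(\mu_{j+k-1})_{j,k=0}^{N-1}},
\end{equation}
where an empty determinant is $1$. The denominator has no zeros in $\R^2$, $r(\cdot,t)\in H^\infty$, and \eqref{trace} holds for all $k\ge1$.
\end{theorem}

\begin{proof}
First form the $\mu_k$ with $E$ in place of $\sqrt{-\z/2}\,e^{-i\Theta}$, and let $H=(\mu_{j+k-1})_{j,k=0}^{N-1}$. Let $\mathbf g$ be the coefficient vector of $G$ in increasing powers. Multiply $Y\equiv EG$ by $\z^{j-1}/R$ for $0\le j\le N-1$, and sum the residues at the zeros of $R$. Since $\z^{j-1}Y/R=O(\z^{-2})$, we get
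\[
H\mathbf g=-\frac{Y(0)}{R(0)}\,(1,0,\dots,0)^T .
\]

To see that $H$ is invertible, suppose that $H\mathbf g=0$ for some $G$ of degree less than $N$. Choose $S$ of degree less than $2N$ with $\z S\equiv EG$. The residues of $\z^jS/R$ sum to zero for $0\le j\le N-1$, so $\deg S\le N-1$. Lemma \ref{L:RH} applied to $(\z S,G)$ gives $G=0$.

Cramer's rule now gives \eqref{det} for $w$. The expression is homogeneous of degree $-1$ in $E$, so \eqref{gal} converts it into the formula for $r$. The equation and the regularity follow from Lemmas \ref{L:dress} and \ref{L:decay}. The values of $I_k$ for $k\ge1$ follow from \eqref{a} and \eqref{jost}.

It remains to compute the mass. By Lemma \ref{L:decay}, $M=M_0+4\pi m'$ with $m'\le m$, and Proposition \ref{key} applies to $w$. The $m$ functions $f[\z^jB_0^*]$, $0\le j<m$, are linearly independent by Lemma \ref{L:dep}(b). So $m'\ge m$, and $M=M_0+4\pi m=4\sum\arg\z_j$.
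\end{proof}

For $N=1$ and $\z_1=\rho e^{i\theta}$, formula \eqref{det} gives the bright and the algebraic soliton:
\[
r=-\frac{\sqrt{2\rho}\,\sin\theta\;e^{i\re\Theta(\z_1)}}{\cosh\big(\im\Theta(\z_1)-\frac i2\theta\big)}\quad(0<\theta<\pi),\qquad
r=-\frac{2\sqrt{2\rho}\;e^{i\Theta(-\rho)}}{1-2i\rho\,\Theta'(-\rho)}\quad(\theta=\pi).
\]
Here $\Theta'=\partial_\z\Theta$. The masses are $4\theta$ and $4\pi$.

\subsection{The solitons are the global minimizers}

\begin{theorem}\label{T2}
Let $N\ge1$, and let $\z_1,\dots,\z_N$ be nonzero numbers with $0<\arg\z_j\le\pi$. Suppose that $r\in H^N(\R)$ satisfies \eqref{trace} for $1\le k\le2N-1$. Then \eqref{main} holds. Equality holds if and only if $r$ is the profile of an $N$-soliton \eqref{det} whose nonreal eigenvalues, with multiplicities, are the nonreal $\z_j$. Its embedded eigenvalues and the polynomial $\beta$ are arbitrary.
\end{theorem}

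\begin{proof}
The solitons described give equality by Theorem \ref{T1}. It therefore suffices to assume $I_{2N}\le\frac2N\sum\im\z_j^{2N}$ and to show that $w=e^{ix}r$ is one of them.

Let $B_0$ carry the $d$ nonreal $\z_j$, and let $m=N-d$. Then $M=M_0+4\pi m>0$, and Proposition \ref{key} applies. The $m+1$ functions $f[\z^jB_0^*]$ span a space of dimension at most $m$. So $f[qB_0^*]=0$ for some $q\ne0$ of degree at most $m$. By Lemma \ref{L:dep}(a), $w$ is a soliton with a polynomial $\tilde B$ such that $\tilde B^*\mid qB_0^*$.

Let $\tilde B_0$, of degree $\tilde d\le N$, carry the nonreal zeros of $\tilde B$. By \eqref{a} and \eqref{jost}, $\tilde B_0/\tilde B_0^*-B_0/B_0^*=O(\z^{-2N})$. That is,
\[
\tilde B_0B_0^*-B_0\tilde B_0^*=O(\z^{d+\tilde d-2N})\qquad(\z\to\infty).
\]
If $d+\tilde d<2N$, this polynomial is zero, and its two terms have the same zeros in the upper half-plane. So $\tilde B_0=B_0$. Otherwise $d=\tilde d=N$ and $q$ is constant, so $\tilde B^*\mid B_0^*$ again gives $\tilde B_0=B_0$. The mass formula of Theorem \ref{T1} now shows that $\tilde B$ has exactly $m$ negative zeros.
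\end{proof}

For $N=1$ the theorem says that $I_2\ge\frac14I_1^2\cot(I_0/4)$ when $0<I_0<4\pi$ and $I_1>0$, and that $I_2\ge0$ when $I_0=4\pi$ and $I_1=0$. These two cases correspond to the known variational descriptions of one soliton; compare \cite{CO,KW}. When all eigenvalues are embedded we obtain, for every $N$,
\[
I_0=4\pi N,\quad I_1=\dots=I_{2N-1}=0\quad\Longrightarrow\quad I_{2N}\ge0,
\]
with equality exactly for the solutions \eqref{det} with $N$ negative eigenvalues.

\subsection{There are no other critical points}

\begin{theorem}\label{T3}
Let $n\ge1$, and let $c=\sum c_k\z^k$ be a nonzero real polynomial of degree at most $2n$. A nonzero $r\in H^n(\R)$ is a critical point of $\sum c_kI_k$ if and only if it is the profile of a soliton \eqref{det} with $BB^*\mid c$.
\end{theorem}

\begin{proof}
Let $w$ be a nonzero critical point and $K=\deg c$; clearly $K\ge1$. The equation $\sum c_k\nabla I_k=0$ expresses $D^Kw$ through monomials with at most $K-1$ derivatives in total. If $w\in H^l$ with $l\ge n$, then $K-1\le2l-1$, and the Sobolev product estimates put these monomials in $H^{l-K+1}$. Hence $w\in H^{l+1}$, and by induction $w\in H^\infty$.

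We use the squared-eigenfunction recursion for stationary equations, as in \cite{GH}. Put $A=f\chi^*$ and $Z=\chi\chi^*$. By \eqref{sp} and \eqref{unit},
\begin{equation}\label{AZ}
DA=\z(A-2wZ+w)-\tfrac12|w|^2A,\qquad DZ=\tfrac12(wA^*-\bar wA).
\end{equation}
Let $A_k,Z_k$ be the coefficients of $\z^{-k}$ in $cA$ and $cZ$. The $Z_k$ are real. As $x\to-\infty$, $Z_0\to c_0$ and $Z_k\to0$ for $k\ge1$. By \eqref{grad}, the critical point equation is
\begin{equation}\label{EL}
A_0=w(Z_0-c_0).
\end{equation}
Then \eqref{AZ} gives $DZ_0=0$, so $Z_0=c_0$ and $A_0=0$. If $A_k=0$ for some $k\ge0$, then \eqref{AZ} gives $A_{k+1}=2wZ_{k+1}$, and then $DZ_{k+1}=0$. So $Z_{k+1}=A_{k+1}=0$. By induction, $cA/\z$ and $cZ$ are polynomials in $\z$. By \eqref{AZ} their coefficients solve an autonomous polynomial system, in which $c_Kw$ is the top coefficient of $cA/\z$. In particular $w$ is real analytic.

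At $x=0$ the series $g=A/Z$ is thus rational. Write it as $\z G/X$ with $G,X$ coprime and $X$ monic. Solve \eqref{poly} with these initial data, and call the resulting potential $\tilde w$. Since $\z G/X$ solves the Riccati equation for $\tilde w$, the functions $g_k$ of $w$ and of $\tilde w$ agree at $x=0$. By \eqref{Ik}, $g_k$ is $D^kw$ plus terms of lower order. So $w$ and $\tilde w$ have the same Taylor series at $0$, and $w=\tilde w$. By Lemma \ref{L:decay}, $w$ is a soliton.

For a soliton, \eqref{jost} gives
\[
A=\frac{\z GX^*}R,\qquad\frac{A^*}\z=\frac{XG^*}R,\qquad Z=\frac{XX^*}R,\qquad 2(1-Z)=\frac{\z GG^*}R .
\]
The four numerators have no common zero, because the pairs $(\z G,X)$ and $(G^*,X^*)$ have none. At a critical point all four fractions become polynomials on multiplication by $c$. Hence $R\mid c$.

Conversely, if $R\mid c$, these formulas give $A_0=0$ and $Z_0=c_0|X(0)|^2/R(0)=c_0$. So \eqref{EL} holds.
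\end{proof}

\begin{corollary}\label{C}
Fix $n\ge1$ and real numbers $\kappa_0>0,\kappa_1,\dots,\kappa_{2n-1}$. Consider $I_{2n}$ on the set
\[
\mathcal C=\{r\in H^n(\R):\ I_k=\kappa_k\ \text{for }0\le k<2n\}.
\]
For $r\in\mathcal C$ the following are equivalent:
\begin{enumerate}
\item[(i)] $r$ is a global minimizer;
\item[(ii)] $r$ is a local minimizer;
\item[(iii)] $\nabla I_0,\dots,\nabla I_{2n}$ are linearly dependent over $\R$ at $r$;
\item[(iv)] $r$ is the profile of an $N$-soliton \eqref{det} with $N\le n$.
\end{enumerate}
In particular, the infimum is attained if and only if the $\kappa_k$ have the form \eqref{trace} with $N\le n$.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). If (iii) fails, the map $(I_0,\dots,I_{2n})$ is open at $r$, so (ii) fails. Theorem \ref{T3} shows that (iii) implies (iv).

Assume (iv). If $N=n$, then (i) is Theorem \ref{T2}. If $N<n$, the constraints include $I_{2N}$. By the equality case of Theorem \ref{T2}, $\mathcal C$ then consists of $N$-solitons with the same nonreal eigenvalues, and $I_{2n}$ is constant on $\mathcal C$.
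\end{proof}

The order $2N$ in Theorem \ref{T2} cannot be lowered. By Theorem \ref{T3}, the gradients $\nabla I_0,\dots,\nabla I_{2N-1}$ are independent at an $N$-soliton. So it is not even a local extremum of any $I_k$ with $k<2N$ under the preceding constraints.

\section{Conclusions}

We have written the $N$-soliton solutions of the CLL-NLS equation, with multiple and embedded eigenvalues included, as a nonsingular ratio of Hankel determinants. We have shown that this formula gives exactly the global minimizers of $I_{2N}$ under the constraints \eqref{trace}, for every $N$ and every mass. It also accounts for all nonzero critical points of the conserved integrals. Whether $r\in H^N(\R)$ is an $N$-soliton can thus be decided from the $2N+1$ numbers $I_0,\dots,I_{2N}$, without solving a spectral problem. For constraints that are not of soliton type, Corollary \ref{C} shows that no minimizer exists; we have not determined the value of the infimum in that case.

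\end{document}
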